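\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\XX}{\mathsf X}
\newcommand{\YY}{\mathsf Y}
\newcommand{\mm}{\mathsf m}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\LIP}{\mathrm{LIP}}
\newcommand{\ppi}{\boldsymbol\pi}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\mu^{\mathrm{diff}}}
\newcommand{\mres}{\mathbin{\llcorner}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Comp}{Comp}
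\DeclareMathOperator{\dist}{dist}

\title{Maps of bounded variation\\ on arbitrary metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brena, Nobili and Pasqualetto proved that three definitions of metric-valued BV-map agree on PI spaces, and left open the case of a general source. We show that the answer depends on the target. If the target has Hausdorff dimension $d<\infty$, relaxation with simple maps costs at most a factor $\max\{1,d\}$ on every source, which is optimal for every integer $d$. For such targets, the definition by test plans agrees with the other two on every source exactly when the target embeds into the line with bounded average distortion. Both equivalences fail for every infinite-dimensional Banach target.
\end{abstract}

\tableofcontents

\section{Introduction}
The total variation of a real-valued function on a metric measure space $(\XX,\mathsf d,\mm)$ can be defined by relaxation from Lipschitz functions \cite{Mir}, or through the behaviour of the function along curves. The two definitions agree without any regularity of the space; see \cite{ADM} and the recent work \cite{APS}.

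For a map $u$ with values in a separable metric space $(\YY,\rho)$, Brena, Nobili and Pasqualetto \cite{BNP} compare three definitions, the first two of which originate in \cite{Amb}. The first uses post-composition with the set $\LIP_1(\YY)$ of real $1$-Lipschitz functions:
\begin{equation}\label{eq:Du}
|\D u|:=\bigvee_{\varphi\in\LIP_1(\YY)}|\D(\varphi\circ u)|.
\end{equation}
The second uses maps that are \emph{locally simple}, i.e.\ locally of finite range. For $U\subseteq\XX$ open,
\begin{equation}
V_u(U):=\inf\Big\{\liminf_{k}|\D u_k|(U): u_k\colon U\to\YY\text{ locally simple},\ u_k\to u\text{ in }L^1_{\rm loc}(U)\Big\}.
\end{equation}
In the third, $|\D u|_w$ is the least finite measure $\mu$, if there is one, such that
\begin{equation}\label{eq:weak}
\int\gamma_*|\D(u\circ\gamma)|\dd\ppi(\gamma)\le\Comp(\ppi)\Lip(\ppi)\,\mu\qquad\text{for every $\infty$-test plan }\ppi.
\end{equation}
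Fix a base point $\bar y\in\YY$. The spaces $\BV(\XX,\YY)$, $\BV^*(\XX,\YY)$ and $\BV_w(\XX,\YY)$ consist of the maps with $\rho(u,\bar y)\in L^1(\XX)$ whose first, second or third variation, respectively, is finite. On every source one has \cite[Section 4.2]{BNP}
\begin{equation}\label{eq:easy}
|\D u|\le V_u,\qquad |\D u|\le|\D u|_w.
\end{equation}

The two main theorems of \cite{BNP} concern PI spaces, i.e.\ locally doubling spaces with a local $(1,1)$-Poincar\'e inequality. They state that $V_u$, when finite, is a measure, and that the three spaces coincide, with \eqref{eq:easy} reversed up to a constant depending on the PI-parameters. The authors leave open whether the three approaches agree in full generality. Two further definitions are compared in \cite{CKS}, again on PI spaces. For curves, \cite{ST} studies the different problem in which the post-compositions are not required to have a common majorant.

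\subsection*{Statement of results}
The first theorem of \cite{BNP} holds without any assumption on the source.

\begin{thm}\label{thm:measure}
Let $\XX$ be a metric measure space, $\YY$ a separable metric space and $u\in L^1_{\rm loc}(\XX,\YY)$. Then $V_u$ extends to a Borel measure on $\XX$.
\end{thm}

In the remaining statements $\YY$ is complete and separable; see Remark \ref{rem:incomplete} for incomplete targets. For a finite measure $\nu$ on $\YY$ with finite first moment, set
\[
\omega(\nu):=\sup_{\varphi\in\LIP_1(\YY)}\ \min_{c\in\RR}\int|\varphi-c|\dd\nu.
\]
Let $\kappa(\YY)\in[1,\infty]$ be the least constant such that
\begin{equation}\label{eq:kappa}
\sum_{i=1}^n\rho(a_i,b_i)\le\kappa(\YY)\,\omega\Big(\sum_{i=1}^n(\delta_{a_i}+\delta_{b_i})\Big)\qquad\text{for all $n$ and all }a_i,b_i\in\YY.
\end{equation}
Up to a factor $2$, this is the average distortion of $\YY$ into the line in the sense of Rabinovich \cite{Rab}, for the worst finitely supported measure on $\YY$. Our main result is the following.

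\begin{thm}\label{thm:main}
Let $\XX$ be any metric measure space and let $\YY$ have Hausdorff dimension $d<\infty$. Then $\BV(\XX,\YY)=\BV^*(\XX,\YY)$, and every $u$ in this space satisfies
\begin{equation}\label{eq:main1}
|\D u|\le V_u\le\max\{1,d\}\,|\D u|.
\end{equation}
If moreover $\kappa(\YY)<\infty$, then $\BV(\XX,\YY)=\BV_w(\XX,\YY)$ and
\begin{equation}\label{eq:main2}
|\D u|\le|\D u|_w\le\max\{\kappa(\YY),d\}\,|\D u|.
\end{equation}
\end{thm}

The constants do not depend on the source. Let $C^*(\YY)$ and $C_w(\YY)$ be the least constants that can replace them in \eqref{eq:main1} and \eqref{eq:main2}, for all $\XX$ and all $u\in\BV(\XX,\YY)$.

\begin{thm}\label{thm:sharp}
If $\YY$ has at least two points, then $C_w(\YY)\ge\kappa(\YY)$. If $\YY$ is a normed space of dimension $n\ge1$, then $C^*(\YY)=n$, and $C_w(\YY)$ equals the $1$-summing norm $\pi_1(\YY)$ of the identity.
\end{thm}

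For $\YY=\ell_\infty^n$ one has $\pi_1(\YY)=n$ and $\kappa(\YY)=O(\log n)$. Hence each of the two terms of the maximum in \eqref{eq:main2} is needed, and each is attained.

The next result answers the question of \cite{BNP} in the negative. It also shows that, for general targets, doubling cannot be removed from the PI assumption and the Poincar\'e exponent cannot be raised.

\begin{thm}\label{thm:counter}
\begin{itemize}
\item[\rm i)] If $\kappa(\YY)=\infty$, there is a doubling measure on the Euclidean plane $\XX$, supporting a $(1,p)$-Poincar\'e inequality for every $p>1$, such that $\BV^*(\XX,\YY)\not\subseteq\BV_w(\XX,\YY)$.
\item[\rm ii)] There is a compact metric measure space $\XX$, supporting a $(1,1)$-Poincar\'e inequality, such that $\BV_w(\XX,\YY)\not\subseteq\BV^*(\XX,\YY)$ for every infinite-dimensional Banach space $\YY$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:targets}
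Consider the property that $\BV(\XX,\YY)=\BV^*(\XX,\YY)=\BV_w(\XX,\YY)$ for every $\XX$. A target of finite Hausdorff dimension has it if and only if $\kappa(\YY)<\infty$. A Banach target has it if and only if it is finite-dimensional. Every target of finite Nagata dimension has it.
\end{cor}

The last class includes doubling spaces (hence compact Riemannian manifolds), trees and Euclidean buildings \cite{LS}. We do not know whether $\kappa(\YY)<\infty$ is sufficient without any assumption on the dimension, nor whether \eqref{eq:main1} is optimal for non-integer $d$.

\medskip
The arguments of \cite{BNP} use the fine theory of perimeters in PI spaces. We replace it by Lemma \ref{lem:key}, which yields an exact formula for the variation of a simple map on any source. The same lemma lets us isolate a diffuse part of $|\D u|$ and transport it to $\YY$. We then cover most of the transported measure by disjoint balls and collapse each ball to its centre, which multiplies the diffuse variation by at most $d$. The rest of $\YY$ is divided by a random Voronoi partition.

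Several ideas are adapted from other areas. The choice of radii is a form of the region growing of \cite{LR}, and the Voronoi partition is a variant of that in \cite{MPX}. The role of $\kappa$ parallels that of line embeddings for vertex-capacitated flows \cite{FHL}. Lemma \ref{lem:compact} is in the spirit of the compact reduction of \cite{ANPP}.

\section{Preliminaries}
\subsection{Notation}
A metric measure space is complete and separable, and its Borel measure is finite on bounded sets. Convergence in $L^1_{\rm loc}$ means $L^1$-convergence on some neighbourhood of each point. Balls are open, and $\lip f$ is the pointwise Lipschitz constant of $f$.

We write $\bigvee$ and $\bigwedge$ for the lattice operations on measures. For measures with densities with respect to one finite measure, they correspond to the essential supremum and infimum of the densities, and are attained along countable subfamilies. We use without comment the measurable dependence of variations on parameters, which follows from their lower semicontinuity on open sets.

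An \emph{$\infty$-test plan} is a probability measure $\ppi$ on $C([0,1],\XX)$ that is concentrated on $L$-Lipschitz curves and under which the law of $\gamma_t$ is at most $C\mm$ for every $t$. The least such $L$ and $C$ are $\Lip(\ppi)$ and $\Comp(\ppi)$. The variation of a curve in $\YY$ is given by \eqref{eq:Du} with source $(0,1)$. For complete $\YY$ it is the usual essential variation, cf.\ \cite[Section 2.2]{BNP}.

\subsection{BV-functions and sets of finite perimeter}
For $U$ open, $|\D f|(U)$ is the infimum of $\liminf_k\int_U\lip f_k\dd\mm$ over locally Lipschitz $f_k\to f$ in $L^1_{\rm loc}(U)$. It extends to a Borel measure, and $\per(E):=|\D\chi_E|$ denotes the perimeter \emph{measure}. The following standard facts hold in every metric measure space; see \cite{Mir,ADM,BNP}.
\begin{itemize}
\item[(B1)] The measure $|\D f|$ is subadditive in $f$. On open sets it is local and $L^1_{\rm loc}$-lower semicontinuous. Moreover $|\D(\Phi\circ f)|\le\Lip(\Phi)|\D f|$.
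\item[(B2)] (Coarea) $|\D f|=\int_\RR\per(\{f>t\})\dd t$. In particular $|\D(f-g)|=|\D f|+|\D g|$ if $f,g\ge0$ and $fg=0$.
\item[(B3)] $|\D(f\vee g)|+|\D(f\wedge g)|\le|\D f|+|\D g|$.
\item[(B4)] If $f,g$ are bounded, $|\D(fg)|\le\|f\|_\infty|\D g|+\|g\|_\infty|\D f|$. If also $f$ is locally Lipschitz and $|\D g|$ is finite, $|\D(fg)|\le|f||\D g|+|g|\lip f\,\mm$.
\item[(B5)] If $|\D f|(U)<\infty$, then $\int\gamma_*|\D(f\circ\gamma)|\dd\ppi\le\Comp(\ppi)\Lip(\ppi)|\D f|$ on $U$ for every $\infty$-test plan, where $f\circ\gamma$ is considered on $\gamma^{-1}(U)$.
\end{itemize}
We record one consequence. If $H,F_1,\dots,F_n$ have finite perimeter, the $F_j$ are disjoint and $0\le r_j\le\tau$, then
\begin{equation}\label{eq:cap}
\sum_jr_j\per(F_j\cap H)\le\sum_jr_j\per(F_j)+\tau\per(H).
\end{equation}
By convexity, and discarding some sets, we may assume that all $r_j$ equal $\tau$. For $H_j:=H\cup F_1\cup\dots\cup F_j$, (B3) gives $\per(F_j\cap H)-\per(F_j)\le\per(H_{j-1})-\per(H_j)$, and we sum over $j$.

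\subsection{Average distortion of the target}
By repetition of pairs and continuity, \eqref{eq:kappa} remains true when the pairs carry non-negative weights. Also, $\kappa$ does not increase on passing to subsets, since Lipschitz functions extend.

The space $\YY$ has \emph{finite Nagata dimension} \cite{LS} if there are $n,L$ such that, for each $t>0$, it is covered by $n+1$ families, each consisting of sets of diameter at most $Lt$ at mutual distance at least $t$. The next lemma collects estimates of a familiar kind.

\begin{lem}\label{lem:kappa}
If $\YY$ has finite Nagata dimension, then $\kappa(\YY)<\infty$. One has $\kappa(\ell_\infty^n)\le1+2\lceil\log_2n\rceil$. If $\YY$ is an infinite-dimensional Banach space, then $\kappa(\YY)=\infty$.
\end{lem}
\begin{proof}
Let $\nu$ be a finitely supported probability measure and $\omega:=\omega(\nu)$. By the triangle inequality, to prove $\kappa(\YY)\le C$ with $C\ge1$ it suffices to show $\inf_y\int\rho(\cdot,y)\dd\nu\le C\omega$.

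In the first case put $\alpha:=1/(3n+3)$ and take $t>\omega/\alpha$. Testing $\omega$ with a distance function shows that two sets of mass at least $\alpha$ are at distance less than $t$. One of the families at scale $t$ has total mass at least $3\alpha$. It has a member $A$ with $\nu(A)\ge\alpha$, since otherwise it could be split into two groups of mass at least $\alpha$. Pick $y\in A$ and $c$ with $\int|\rho(\cdot,y)-c|\dd\nu\le\omega$. Then $\alpha(c-Lt)\le\omega$, so $\int\rho(\cdot,y)\dd\nu\le Lt+\omega/\alpha+\omega$. Let $t\downarrow\omega/\alpha$.

In $\ell_\infty^n$, translate $\nu$ so that $\int|x_i|\dd\nu\le\omega$ for all $i$. Every $1$-Lipschitz $f$ satisfies $\int(f-\int f\dd\nu)^+\dd\nu\le\omega$. Hence $\int f\vee g\dd\nu\le(\int f\dd\nu)\vee(\int g\dd\nu)+2\omega$ for $1$-Lipschitz $f,g$. Apply this along a binary tree to $\max_i|x_i|$.

Finally, \eqref{eq:kappa} gives $\iint\rho\dd\nu\dd\nu\le2\kappa(\YY)\omega(\nu)$. By approximation this applies to the standard Gaussian measure on $\ell_2^n$. For it the left side diverges with $n$, while $\omega\le1$ by the Gaussian Poincar\'e inequality. Thus $\kappa(\ell_2^n)\to\infty$. By Dvoretzky's theorem \cite{DJT}, an infinite-dimensional Banach space contains $2$-isomorphic copies of every $\ell_2^n$.
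\end{proof}

In particular, the union of $\{0\}$ with suitable shrinking finite subsets of $\ell_2$ is a countable compact space with $\kappa=\infty$. So the condition $\kappa(\YY)<\infty$ does not follow from $d<\infty$.

\section{Relaxation with simple maps}
In this section $\YY$ is any separable metric space and $U\subseteq\XX$ is open.

\subsection{Variation of simple maps}
The idea of the next lemma is that a Lipschitz approximation of $f$ has a single value $c$ at each point, and must reach that value from every region accumulating there.

\begin{lem}\label{lem:key}
Let $f,g_1,\dots,g_n$ be bounded functions of finite variation on $U$, with $g_i\ge0$ and $\sum_ig_i\le1$. Let $I_i\subseteq\RR$ be non-empty closed sets such that $f\in I_i$ a.e.\ on $\{g_i>0\}$. Then
\[
\bigwedge_{c\in\RR}\ \sum_i\dist(c,I_i)\,|\D g_i|\le|\D f|.
\]
\end{lem}
\begin{proof}
Let $W\subseteq U$ be open. Take uniformly bounded, locally Lipschitz $f_k\to f$ in $L^1_{\rm loc}(W)$ with $\int_W\lip f_k\dd\mm\to|\D f|(W)$. The functions $h_{i,k}:=\dist(f_k,I_i)$ are bounded by a constant $M$, and $(M-h_{i,k})g_i\to Mg_i$ in $L^1_{\rm loc}(W)$. By (B1) and (B4),
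\[
M|\D g_i|(W)\le\liminf_k\Big(\int_W(M-h_{i,k})\dd|\D g_i|+\int_Wg_i\lip f_k\dd\mm\Big).
\]
That is, $\int_Wh_{i,k}\dd|\D g_i|\le\int_Wg_i\lip f_k\dd\mm+o(1)$. Summing over $i$,
\[
\sum_i\int_W\dist(f_k,I_i)\dd|\D g_i|\le|\D f|(W)+o(1).
\]
Passing to densities, we see that the left side is at least the mass of $W$ for the infimum in the statement. Outer regularity concludes the proof.
\end{proof}

The following formula should be compared with the estimates for PI spaces in \cite[Section 3.2.1]{BNP}.

\begin{prop}\label{prop:simple}
Let $E_1,\dots,E_n$ be a partition of $U$ into sets of finite perimeter. Write $\per(E_i)=\theta_i\lambda$ for a finite measure $\lambda$. Then, for $t_i\in\RR$,
\begin{equation}\label{eq:scalar}
\Big|\D\sum_it_i\chi_{E_i}\Big|=\Big(\min_{c\in\RR}\sum_i|t_i-c|\theta_i\Big)\lambda.
\end{equation}
Consequently, the map $w$ equal to $y_i\in\YY$ on $E_i$ satisfies $|\D w|=\omega\big(\sum_i\theta_i\delta_{y_i}\big)\lambda$.
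\end{prop}
\begin{proof}
The inequality $\le$ in \eqref{eq:scalar} is subadditivity, after subtracting $c$. The inequality $\ge$ is Lemma \ref{lem:key} with $g_i=\chi_{E_i}$ and $I_i=\{t_i\}$. The last claim follows by taking $t_i=\varphi(y_i)$ and the supremum over $\varphi$.
\end{proof}

\begin{cor}\label{cor:disjoint}
Let $f_1,\dots,f_n\ge0$ have finite variation on $U$, with $f_if_j=0$ for $i\ne j$. Then
\[
\sum_i|\D f_i|\le4\bigvee_{S\subseteq\{1,\dots,n\}}\Big|\D\sum_{i\in S}f_i\Big|.
\]
\end{cor}
\begin{proof}
For a.e.\ $t>0$, the sets $E_i:=\{f_i>t\}$ and $E_0:=U\setminus\bigcup_{i\ge1}E_i$ have finite perimeter. Let $\theta_i$ be the density of $\per(E_i)$ with respect to $\lambda:=\sum_{i\ge0}\per(E_i)$. Then $\sum_i\theta_i=1$, and $\theta_i\le\frac12$ because $\chi_{E_i}=1-\sum_{j\ne i}\chi_{E_j}$. By \eqref{eq:scalar},
\[
\per\Big(\bigcup_{i\in S}E_i\Big)=\frac12\Big(1-\Big|\sum_{i\ge0}\epsilon_i\theta_i\Big|\Big)\lambda,
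\]
where $\epsilon_i=1$ for $i\in S$ and $\epsilon_i=-1$ otherwise. The average over $S$ of $|\sum_i\epsilon_i\theta_i|$ is convex in $(\theta_i)$. The extreme admissible vectors have two entries equal to $\frac12$, and there the average is $\frac12$. So the average of the displayed perimeter is at least $\lambda/4$. Integrate in $t$ and use (B2).
\end{proof}

\subsection{Variation measure}
We join maps along a level set, as in \cite[Section 3.2.2]{BNP}, but we estimate the interface using only (B2) and (B4).

\begin{lem}[Joining two maps]\label{lem:join}
Let $W\subseteq U$ be open. Let $v\colon W\to\YY$ and $w\colon U\to\YY$ be locally simple, with locally finite variation. Let $\eta\colon U\to[0,1]$ be Lipschitz, with support relative to $U$ contained in $W$. For $t\in(0,1)$ let $w^t:=v$ on $\{\eta>t\}$ and $w^t:=w$ elsewhere. Then $w^t$ is locally simple and
\[
\int_0^1|\D w^t|\dd t\le\eta|\D v|+(1-\eta)|\D w|+\chi_W\,\rho(v,w)\lip\eta\,\mm.
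\]
\end{lem}
\begin{proof}
The claims are local, and trivial outside the support of $\eta$. So we may assume that $W=U$ and that $v,w$ have finite range and finite variation. Their level sets have finite perimeter, since the indicators of these sets are Lipschitz functions of $v$ or of $w$. Hence there is a finite partition $(E_i)$ into sets of finite perimeter with $v=a_i$ and $w=b_i$ on $E_i$.

Put $G_t:=\{\eta>t\}$ and $L_t:=\{\eta=t\}$. By locality, $|\D w^t|$ equals $|\D v|$ on $G_t$ and $|\D w|$ on $\{\eta<t\}$. These parts give the first two terms. For all but countably many $t$ we have $|\D w|(L_t)=0$. Since $\varphi\circ w^t=\varphi\circ w+\sum_i(\varphi(a_i)-\varphi(b_i))\chi_{E_i\cap G_t}$, for those $t$
\[
|\D w^t|\mres L_t\le\sum_i\rho(a_i,b_i)\per(E_i\cap G_t)\mres L_t.
\]
By coarea and locality,
\[
|\D(\eta\chi_{E_i})|=\eta\per(E_i)+\int_0^1\per(E_i\cap G_t)\mres L_t\dd t.
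\]
By (B4) the last integral is at most $\chi_{E_i}\lip\eta\,\mm$, which gives the third term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
The set function $V_u$ is monotone, and superadditive on disjoint open sets. It suffices to prove that it is countably subadditive. Indeed, $B\mapsto\inf\{V_u(U):U\supseteq B\text{ open}\}$ is then a metric outer measure extending $V_u$, and Carath\'eodory's criterion applies. So let $U=\bigcup_{j\ge1}U_j$ with $\sum_jV_u(U_j)<\infty$, and fix $\eps>0$.

\step{Step 1: local competitors.}
Choose locally simple maps $v_{j,n}\to u$ in $L^1_{\rm loc}(U_j)$ with $|\D v_{j,n}|(U_j)\le V_u(U_j)+2^{-j}\eps$. By separability, $U$ is covered by balls $B_k$, $k\ge1$, such that $W_k:=3B_k\subseteq U_{j(k)}$ and $v_{j(k),n}\to u$ in $L^1(W_k)$ for some index $j(k)$. We list every ball infinitely often. Let $\eta_k$ be an $L_k$-Lipschitz function with $\chi_{B_k}\le\eta_k\le\chi_{2B_k}$. The functions $p_k:=\eta_k\prod_{l<k}(1-\eta_l)$ sum to $1$ on $U$.

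After a diagonal extraction, $\ell_k:=\lim_n\int p_k\dd|\D v_{j(k),n}|$ exists for every $k$. Fatou's lemma gives $\sum_k\ell_k\le\sum_jV_u(U_j)+\eps$. Take $v_k:=v_{j(k),n(k)}$ with $n(k)$ so large that
\[
\int p_k\dd|\D v_k|\le\ell_k+2^{-k}\eps,\qquad(1+L_1+\dots+L_k)\int_{W_k}\rho(v_k,u)\dd\mm\le2^{-k}\eps.
\]

\step{Step 2: joining.}
Let $(t_k)$ be independent and uniform in $(0,1)$. For $x\in U$ set $w_k(x):=v_l(x)$, where $l\ge k$ is the least index with $\eta_l(x)>t_l$. Thus $w_k=v_k$ on $\{\eta_k>t_k\}$, and $w_k=w_{k+1}$ elsewhere. On $W_k$ we have $\rho(v_k,w_{k+1})\le\sum_{l\ge k}\chi_{W_l}\rho(v_l,u)$.

On $B_N$ we have $w_N=v_N$. Apply Lemma \ref{lem:join} there for $k=N-1,\dots,1$, conditionally on the later thresholds. As $N$ is arbitrary, $w_1$ is locally simple on $U$ and
\[
\EE|\D w_1|\le\sum_kp_k|\D v_k|+\sum_kL_k\sum_{l\ge k}\chi_{W_l}\,\rho(v_l,u)\,\mm.
\]
Hence some realization satisfies $|\D w_1|(U)\le\sum_jV_u(U_j)+3\eps$. Every realization satisfies $\int_U\rho(w_1,u)\dd\mm\le\eps$. Let $\eps\downarrow0$.
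\end{proof}

\section{Equivalent characterizations}
\subsection{Technical lemmas}
Let $U\subseteq\XX$ be bounded and open, let $\YY$ be complete, and let $u\in L^1(U,\YY)$ have finite variation. As measures on $U$, we write
\[
\mu:=|\D u|,\qquad\mu[\psi]:=|\D(\psi\circ u)|\quad\text{for Lipschitz }\psi\colon\YY\to\RR.
\]
If non-negative $1$-Lipschitz functions are positive on disjoint sets, any sum of them equals their maximum and so is $1$-Lipschitz. We use this whenever we apply Corollary \ref{cor:disjoint}.

\begin{lem}[Compact range]\label{lem:compact}
There are maps $u_k\to u$ in $L^1(U)$, each with relatively compact range, such that $\limsup_k|\D u_k|(U)\le\mu(U)$.
\end{lem}
\begin{proof}
Suppose $\rho(u,\bar y)\le M$ on $G$, and let $u_G$ equal $u$ on $G$ and $\bar y$ elsewhere. Truncating $\varphi\circ u-\varphi(\bar y)$ at $\pm M$ and using (B4), we get
\begin{equation}\label{eq:cut}
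|\D u_G|\le\mu+M\per(G).
\end{equation}
By coarea, $\liminf_{M\to\infty}M\per(\{\rho(u,\bar y)\le M\})(U)=0$. So we may assume that $u$ is bounded.

Let $(q_k)$ be dense in $\YY$ and $\Delta_k:=\dist(\cdot,\{q_1,\dots,q_k\})$. Fix $t>0$ and put $\psi_k:=(\Delta_k-t)^+\wedge t$. We claim that $\liminf_k\mu[\psi_k](U)=0$. Otherwise $\mu[\psi_k](U)>a>0$ for all large $k$. Since $\psi_k\wedge(t-\Delta_l)^+\to\psi_k$ as $l\to\infty$, lower semicontinuity gives $k_1<k_2<\cdots$ such that
\[
\zeta_j:=\psi_{k_j}\wedge(t-\Delta_{k_{j+1}})^+\quad\text{satisfies}\quad\mu[\zeta_j](U)>a.
\]
The sets $\{\zeta_j>0\}=\{\Delta_{k_j}>t>\Delta_{k_{j+1}}\}$ are disjoint. Corollary \ref{cor:disjoint} then gives $Na\le4\mu(U)$ for every $N$, a contradiction.

Fix $\eps>0$. By the claim with $t=1/j$ and coarea, there are $k(j)$ and $t_j<2/j$ such that $N_j:=\{\Delta_{k(j)}\circ u>t_j\}$ has measure and perimeter less than $2^{-j}\eps$. Set $G:=U\setminus\bigcup_jN_j$. Then $\mm(U\setminus G)\le\eps$ and $\per(G)(U)\le\eps$, and $u(G)$ is totally bounded. We conclude by \eqref{eq:cut}.
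\end{proof}

\emph{From here through Proposition \ref{prop:approx}, $\YY$ is compact.} For $A\subseteq\YY$ open, define
\[
\mu_A^\eps:=\bigvee\big\{\mu[\psi]:\psi\in\LIP_1(\YY),\ 0\le\psi\le\eps\chi_A\big\},\qquad\mu_A:=\bigwedge_{\eps>0}\mu_A^\eps,\qquad\md:=\mu_\YY.
\]
Then $\mu_A\le\md\le\mu$, and $\mu_A^\eps\to\mu_A$ in mass as $\eps\downarrow0$. The \emph{diffuse part} $\md$ is the variation detected by functions of arbitrarily small oscillation. For a finite measure $\nu$ on $U$, we denote by $\nu'$ the density with respect to $\md$ of its absolutely continuous part. Statements about these densities hold $\md$-a.e.

\begin{lem}\label{lem:z}
There is a Borel map $z\colon U\to\YY$ such that, for every open $A\subseteq\YY$,
\[
\md\mres\{z\in A\}\le\mu_A\le\md\mres\{z\in\bar A\}.
\]
\end{lem}
\begin{proof}
We first prove two properties of open sets:
\begin{align}
\bar A\subseteq A_1\cup\dots\cup A_n\quad&\Longrightarrow\quad\mu_A\le\textstyle\sum_l\mu_{A_l},\label{eq:cover}\\
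\delta:=\dist(A_1,A_2)>0\quad&\Longrightarrow\quad\mu_{A_1}\wedge\mu_{A_2}=0.\label{eq:sing}
\end{align}
For small $\eps$, every competitor $\psi$ for $\mu_A^\eps$ equals $\max_l\big(\psi\wedge\dist(\cdot,\YY\setminus A_l)\big)$. So \eqref{eq:cover} follows from (B3). For \eqref{eq:sing}, let $\psi_l$ compete for $\mu_{A_l}^\eps$. Lemma \ref{lem:key} with $f=\dist(u,A_1)\wedge\delta$, $g_l=\eps^{-1}\psi_l\circ u$, $I_1=\{0\}$ and $I_2=\{\delta\}$ gives $\mu[\psi_1]\wedge\mu[\psi_2]\le\eps\mu/\delta$. Take suprema and let $\eps\downarrow0$.

Let $\mathcal B$ be a countable base of $\YY$ and $\mathcal B_x:=\{B\in\mathcal B:\mu_B'(x)>0\}$. For $\md$-a.e.\ $x$, this family has members of arbitrarily small diameter by \eqref{eq:cover}, and any two members are at distance zero by \eqref{eq:sing}. Their closures therefore have exactly one common point $z(x)$. The map $z$ is Borel: it is the limit as $k\to\infty$ of a preassigned point of the first member of $\mathcal B_x$ with diameter less than $1/k$. On the exceptional set we take $z$ constant.

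Cover $\bar A$ by finitely many members of $\mathcal B$ that meet it and have diameter less than $\delta$. By \eqref{eq:cover}, $\mu_A$ is concentrated on $\{\dist(z,\bar A)\le\delta\}$. Letting $\delta\downarrow0$ proves the upper bound. For the lower bound put $A_\delta:=\{\dist(\cdot,\YY\setminus A)<\delta\}$. Then $\md\le\mu_A+\mu_{A_\delta}$, and $\mu_{A_\delta}$ vanishes on $\{\dist(z,\YY\setminus A)>\delta\}$ by the upper bound. Again let $\delta\downarrow0$.
\end{proof}

\begin{lem}\label{lem:diffuse}
\begin{itemize}
\item[\rm i)] Let $\varphi\colon\YY\to\RR$ be Lipschitz, and let $g_i,I_i$ be as in Lemma \ref{lem:key} for $f=\varphi\circ u$. Then $\sum_i\dist(\varphi(z),I_i)|\D g_i|'\le\mu[\varphi]'$.
\item[\rm ii)] Let $E_1,\dots,E_n$ be disjoint sets of finite perimeter with $\rho(u,y_i)\le r_i$ a.e.\ on $E_i$. Then
\[
\sum_i(\rho(z,y_i)-r_i)^+\per(E_i)'\le\mu'-1.
\]
\item[\rm iii)] Let $\psi_i:=(r_i-\rho(\cdot,y_i))^+$ for $i=1,\dots,n$, where $0<r_i\le\eps$ and $\rho(y_i,y_j)\ge r_i+r_j$ for $i\ne j$. Then
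\[
\sum_i\mu[\psi_i]\le\md+4(\mu_\YY^{2\eps}-\md).
\]
\end{itemize}
\end{lem}
\begin{proof}
i) Fix rational numbers $q$ and $\delta>0$. Put $I_0:=[q-\delta,q+\delta]$, $A:=\{|\varphi-q|<\delta\}$ and $S:=\{i:I_i\cap I_0=\varnothing\}$. Let $\psi$ compete for $\mu_A^\eps$. Then $g_0:=\eps^{-1}\psi\circ u\le1$ vanishes a.e.\ where some $g_i$ with $i\in S$ is positive. So Lemma \ref{lem:key} gives
\[
\mu[\varphi]'\ge\inf_c\Big(\eps^{-1}\mu[\psi]'\dist(c,I_0)+\sum_{i\in S}|\D g_i|'\dist(c,I_i)\Big).
\]
On $\{z\in A\}$ we have $(\mu_A^\eps)'\ge1$ for every $\eps$. Hence, at a.e.\ point of this set, some pair $(\eps,\psi)$ from a fixed countable family makes the coefficient $\eps^{-1}\mu[\psi]'$ larger than $\sum_i|\D g_i|'$. The infimum can then be restricted to $c\in I_0$, where $|c-\varphi(z)|\le2\delta$. Therefore
\[
\mu[\varphi]'\ge\sum_i\big(\dist(\varphi(z),I_i)-2\delta\big)|\D g_i|'\qquad\text{on }\{z\in A\},
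\]
the terms with $i\notin S$ being non-positive. Vary $q$ and let $\delta\downarrow0$.

ii) Fix $q\in\YY$ and $\delta>0$, and put $A:=B_\delta(q)$ and $\varphi:=(\rho(\cdot,q)-2\delta)^+$. If $\psi$ competes for $\mu_A^\delta$, then $\varphi\psi=0$ and $\varphi-\psi$ is $1$-Lipschitz. By (B2), $\mu[\varphi]+\mu[\psi]\le\mu$. Thus $\mu[\varphi]'\le\mu'-1$ on $\{z\in A\}$, where also $\varphi(z)=0$. Apply i) with $g_i=\chi_{E_i}$ and $I_i=[\rho(q,y_i)-r_i-2\delta,\infty)$. We get
\[
\sum_i(\rho(z,y_i)-r_i-3\delta)^+\per(E_i)'\le\mu'-1\qquad\text{on }\{z\in A\}.
\]
Let $q$ range over a countable dense set, and let $\delta\downarrow0$.

iii) Fix $j$ and put $\Psi_j:=\sum_{i\ne j}\psi_i$. For $\delta>0$ and $k=0,1,\dots$ let $T_k(t):=(t/\delta-k)^+\wedge1$. Apply i) with $\varphi=T_k\circ\Psi_j$, and with $g_i=T_{k+1}\circ\psi_i\circ u$ and $I_i=\{1\}$ for $i\ne j$. Multiply by $\delta$ and sum over $k$. By coarea,
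\[
\sum_{i\ne j}\mu[(\psi_i-\delta)^+]'\le\mu[\Psi_j]'\qquad\text{on }\{\Psi_j(z)=0\}.
\]
By coarea again we may let $\delta\downarrow0$. The separation of the centres makes $\Psi_j-\psi_j+\eps$ a $1$-Lipschitz function with values in $[0,2\eps]$. So, on $\{\Psi_j(z)=0\}$,
\[
\sum_i\mu[\psi_i]'\le\mu[\Psi_j]'+\mu[\psi_j]'=\mu[\Psi_j-\psi_j]'\le(\mu_\YY^{2\eps})'.
\]
These sets cover $U$ as $j$ varies. Since $(\mu_\YY^{2\eps})'\ge1$, this proves the claim for the absolutely continuous parts. For the singular parts it follows from Corollary \ref{cor:disjoint}, which gives $\sum_i\mu[\psi_i]\le4\mu_\YY^\eps$.
\end{proof}

\subsection{Partitions with small oscillation}
\begin{prop}\label{prop:partition}
Let $s>\dim_H\YY$, let $h\colon U\to[1,\infty)$ be bounded and Borel, and let $\eps>0$. Then there are a finite partition $(E_i)$ of $U$ into sets of finite perimeter, points $y_i\in\YY$ and radii $r_i\in(0,\eps]$ such that $\rho(u,y_i)\le r_i$ a.e.\ on $E_i$ and
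\begin{equation}\label{eq:partition}
\sum_ir_i\int h\dd\per(E_i)\le s\int h\dd\md+\eps.
\end{equation}
\end{prop}
\begin{proof}
Write $P(E):=\int h\dd\per(E)$, $\mathcal E(\psi):=\int h\dd\mu[\psi]$ and $\sigma:=z_*(h\md)$. Fix $\eta\in(0,\frac12)$ and $s_0\in(\dim_H\YY,s)$. Choose $M>1$ with
\begin{equation}\label{eq:M}
\frac{s_0}s+\frac{s_0\log4}{\log M}<1.
\end{equation}

\step{Step 1: good radii.}
For $y\in\YY$ put $p_y(r):=P(\{\rho(u,y)<r\})$. By coarea,
\[
v_y(r):=\mathcal E\big((r-\rho(\cdot,y))^+\big)=\int_0^rp_y(t)\dd t.
\]
Call $(y,r)$ \emph{good} if $\sigma(\{\rho(\cdot,y)=r\})=0$ and
\begin{equation}\label{eq:good}
r\,p_y(r)\le s\big(v_y(r)+\eta\,\sigma(B_r(y))\big),\qquad\sigma(B_{4r}(y))\le M\sigma(B_r(y)).
\end{equation}
We claim that $\sigma$-a.e.\ $y$ has arbitrarily small good radii.

The set of $y$ with $\sigma(B_r(y))\le r^{s_0}$ for all $r<1/k$ is $\sigma$-null, because it can be covered by balls centred in it with $\sum r^{s_0}$ arbitrarily small. So we may assume that $\sigma(B_{e^{-T}}(y))>e^{-s_0T}$ along a sequence $T\to\infty$. Consider the non-decreasing functions
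\[
a(t):=\log\big(v_y(e^t)+\eta\,\sigma(B_{e^t}(y))\big),\qquad b(t):=\log\sigma(B_{e^t}(y)).
\]
Each increases by at most $s_0T+C$ on $[-T,\log4]$, with $C$ independent of $T$.

At a.e.\ $t$ for which the first inequality of \eqref{eq:good} fails with $r=e^t$, the derivative of $a$ exceeds $s$. These $t\in[-T,0]$ thus have measure at most $(s_0T+C)/s$. Next,
\[
\int_{-T}^0\big(b(t+\log4)-b(t)\big)\dd t\le(s_0T+C)\log4,
\]
so the second inequality fails on a set of measure at most $(s_0T+C)\log4/\log M$. Only countably many spheres about $y$ are charged by $\sigma$. By \eqref{eq:M}, the good values $t\le0$ have infinite measure, and the claim follows.

\step{Step 2: packing.}
Choose $\eps_1\le\eps$ with $4\int h\dd(\mu_\YY^{2\eps_1}-\md)\le\eta$. We select good pairs as in Vitali's theorem. For $k=0,1,\dots$, add a maximal family of good pairs with radii in $(2^{-k-1}\eps_1,2^{-k}\eps_1]$, subject to $\rho(y_i,y_j)>r_i+r_j$ for all distinct selected pairs. This gives countably many disjoint balls $B_i:=B_{r_i}(y_i)$. For every good $(y,r)$ with $r\le\eps_1$ there is $i$ with $\rho(y,y_i)\le r+r_i$ and $r<2r_i$.

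Fix $N$. By Step 1, $\sigma$-a.e.\ $y\notin\bigcup_{i\le N}B_i$ has a good radius $r\le\eps_1$ with $\rho(y,y_i)>r+r_i$ for all $i\le N$. Such a point lies in $4B_i$ for some $i>N$. Therefore
\[
\sigma\Big(\YY\setminus\bigcup_{i\le N}B_i\Big)\le M\sum_{i>N}\sigma(B_i).
\]
We keep finitely many balls, so that the compact set $K:=\YY\setminus\bigcup_iB_i$ has $\sigma(K)<\eta$. By \eqref{eq:good} and Lemma \ref{lem:diffuse} iii), the sets $E_i:=\{u\in B_i\}$ satisfy
\begin{equation}\label{eq:pack}
\sum_ir_iP(E_i)\le s\big((1+\eta)\sigma(\YY)+\eta\big).
\end{equation}
In particular $H:=\{u\in K\}$ has finite perimeter.

\step{Step 3: the remainder.}
If $K$ is empty this step is not needed. Otherwise take an open $A\supseteq K$ with $\sigma(\bar A)<\eta$. By Lemma \ref{lem:z} there is $\tau\in(0,\eps]$ such that $\int h\dd\mu_A^\tau<\eta$, $\tau P(H)<\eta$, and $A$ contains the $\tau$-neighbourhood of $K$. Since $\mathcal H^s(K)=0$, we can cover $K$ by finitely many balls $B_{a_j}(q_j)$ with $q_j\in K$ and $\sum_j(a_j/\tau)^s\le\eta$.

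Let $R_j\ge a_j$ be independent random variables with $\mathbb P(R_j>t)=(a_j/t)^s$ for $t\ge a_j$. The event $\Omega:=\{\max_jR_j\le\tau\}$ has probability at least $1-\eta$. Define
\[
G_j:=\rho(\cdot,q_j)+\max_{l\ne j}\big(R_l-\rho(\cdot,q_l)\big)^+,\qquad\psi_j:=(R_j-G_j)^+,\qquad F_j:=\{\psi_j\circ u>0\},
\]
where an empty maximum is zero. The function $\psi_j$ is $2$-Lipschitz. It is positive exactly where $R_j-\rho(\cdot,q_j)$ is positive and strictly larger than all the other $R_l-\rho(\cdot,q_l)$. Thus the sets $\{\psi_j>0\}$ are disjoint, and $\rho(u,q_j)<R_j$ on $F_j$. At a fixed point, ties have probability zero. By Fubini's theorem, almost surely the $F_j$ cover $\mm$-almost all of $H$.

Corollary \ref{cor:disjoint} gives $\sum_j\mu[\psi_j]\le8\mu$ always, and $\sum_j\mu[\psi_j]\le8\mu_A^\tau$ on $\Omega$. Hence
\[
\EE\sum_j\mathcal E(\psi_j)\le C_0\eta,\qquad C_0:=8+8\int h\dd\mu.
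\]
Condition on $(R_l)_{l\ne j}$ and put $p(t):=P(\{G_j\circ u<t\})$. Then $P(F_j)=p(R_j)$ and, by coarea, $\mathcal E(\psi_j)=\int_0^{R_j}p$. So, with conditional expectations,
\[
\EE\big[R_jP(F_j)\big]=s\int_{a_j}^\infty p(t)\Big(\frac{a_j}t\Big)^s\dd t=s\,\EE\int_{a_j}^{R_j}p(t)\dd t\le s\,\EE\,\mathcal E(\psi_j).
\]
It follows that $\EE\sum_jR_jP(F_j)\le sC_0\eta$. As $\mathbb P(\Omega)>\frac12$, there is a realization in $\Omega$ for which the $F_j$ cover almost all of $H$ and $\sum_jR_jP(F_j)\le2sC_0\eta$. By \eqref{eq:cap},
\begin{equation}\label{eq:rest}
\sum_jR_jP(F_j\cap H)\le(2sC_0+1)\eta.
\end{equation}
The sets $E_i$ and $F_j\cap H$ partition $U$ up to a null set. For small $\eta$, the sum of \eqref{eq:pack} and \eqref{eq:rest} gives \eqref{eq:partition}.
\end{proof}

\begin{rem}\label{rem:nagata}
If $\YY$ has finite Nagata dimension, with constants $n$ and $L$, the conclusion of Proposition \ref{prop:partition} holds with $s=8(L+1)(n+1)^2$. Indeed, the $n+1$ families at scale $t$ are finite by compactness. Within one family, apply Corollary \ref{cor:disjoint} and coarea to the functions $(t/2-\dist(\cdot,C))^+$, where $C$ ranges over its members. We obtain disjoint sets $F_C$ with
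\[
\{u\in C\}\subseteq F_C\subseteq\{\dist(u,C)<t/2\},\qquad\sum_CP(F_C)\le\frac8t\int h\dd\mu_\YY^t.
\]
Remove from each $F_C$ the sets coming from earlier families. By \eqref{eq:cap}, the sum of $P$ over the resulting partition is at most $8(n+1)^2t^{-1}\int h\dd\mu_\YY^t$. Take all radii equal to $(L+1)t$, with $t$ small.
\end{rem}

\subsection{Proof of the equivalences}
For an $\infty$-test plan with $\Lip(\ppi)>0$ and a map $w$ on $U$, consider the measure on $U$
\[
\Lambda_{\ppi}(w):=\frac1{\Comp(\ppi)\Lip(\ppi)}\int\gamma_*|\D(w\circ\gamma)|\dd\ppi(\gamma).
\]
Plans with $\Lip(\ppi)=0$ impose no condition in \eqref{eq:weak}.

\begin{prop}\label{prop:approx}
Let $s$ be as in Proposition \ref{prop:partition} or Remark \ref{rem:nagata}, let $\kappa:=\kappa(\YY)$ and let $\eps>0$. There is a map $w\colon U\to\YY$ of finite range such that $\rho(u,w)\le\eps$ a.e.\ and
\[
|\D w|(U)\le(\mu-\md)(U)+s\,\md(U)+\eps.
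\]
If $\kappa<\infty$, it can be chosen so that also, for every $\ppi$,
\[
\Lambda_{\ppi}(w)(U)\le\kappa\,(\mu-\md)(U)+s\,\md(U)+\eps.
\]
\end{prop}
\begin{proof}
Choose a Borel set $F$ with $\md(F)=0$ and $\mu\mres(U\setminus F)\ll\md$. Let $h:=\kappa$ on $F$ and $h:=1$ elsewhere; if $\kappa=\infty$, let $h:=1$ everywhere. Take the corresponding partition, set $w:=y_i$ on $E_i$, and put $\beta:=\sum_ir_i\per(E_i)$. By \eqref{eq:partition}, $\int h\dd\beta\le s\,\md(U)+\eps$. It therefore suffices to prove
\begin{equation}\label{eq:two}
|\D w|\le\mu-\md+\beta\qquad\text{and, if }\kappa<\infty,\qquad\Lambda_{\ppi}(w)\le h\,(\mu-\md+\beta).
\end{equation}

\step{Step 1: post-composition.}
Let $\varphi\in\LIP_1(\YY)$ and $I_i:=[\varphi(y_i)-r_i,\varphi(y_i)+r_i]$. By \eqref{eq:scalar},
\[
|\D(\varphi\circ w)|\le\beta+\nu,\qquad\nu:=\bigwedge_c\sum_i\dist(c,I_i)\per(E_i).
\]
Lemma \ref{lem:key} gives $\nu\le\mu$. Choosing $c=\varphi(z)$ pointwise and using Lemma \ref{lem:diffuse} ii), we also get $\nu'\le\mu'-1$. Together these give $\nu\le\mu-\md$, which proves the first part of \eqref{eq:two}.

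\step{Step 2: test plans.}
By (B5), along $\ppi$-a.e.\ $\gamma$ each $\chi_{E_i}\circ\gamma$ has finitely many essential jumps in $\gamma^{-1}(U)$. For $i\ne j$, let $\lambda_{ij}(B)$ be the expected number of times $t$ with $\gamma_t\in B$ at which $\gamma$ passes between $E_i$ and $E_j$ in either direction, divided by $\Comp(\ppi)\Lip(\ppi)$. Then
\[
\Lambda:=\Lambda_{\ppi}(w)=\sum_{i<j}\rho(y_i,y_j)\lambda_{ij},\qquad\sum_{j\ne i}\lambda_{ij}\le\per(E_i),
\]
the inequality being (B5). Apply the weighted form of \eqref{eq:kappa} pointwise to the densities of the $\lambda_{ij}$. Since $\omega$ is monotone, Proposition \ref{prop:simple} gives $\Lambda\le\kappa|\D w|$. By Step 1, the second part of \eqref{eq:two} holds on $F$.

The pairs with $\rho(y_i,y_j)\le r_i+r_j$ contribute at most $\beta$ to $\Lambda$. For any other pair, Lemma \ref{lem:key} applied to $f=\rho(u,y_i)$, $\chi_{E_i}$ and $\chi_{E_j}$ gives
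\[
\lambda_{ij}\le\per(E_i)\wedge\per(E_j)\le\frac{\mu}{\rho(y_i,y_j)-r_i-r_j}.
\]
Thus $(\Lambda-\beta)^+\ll\mu$, and so $(\Lambda-\beta)^+\ll\md$ on $U\setminus F$. The triangle inequality through $z$ and Lemma \ref{lem:diffuse} ii) give
\[
\Lambda'\le\sum_i\rho(z,y_i)\per(E_i)'\le\beta'+\mu'-1.
\]
Hence $\Lambda\le\mu-\md+\beta$ on $U\setminus F$, which completes the proof of \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:easy}, only the upper bounds for $u\in\BV(\XX,\YY)$ remain. Let $U$ be bounded and open. Apply Proposition \ref{prop:approx} to the maps of Lemma \ref{lem:compact}, with the closures of their ranges as targets, and let $s\downarrow d$ and $\eps\downarrow0$. We obtain maps $w_k$ of finite range with $\sum_k\int_U\rho(w_k,u)\dd\mm<\infty$ and
\[
\limsup_k|\D w_k|(U)\le\max\{1,d\}|\D u|(U).
\]
This proves \eqref{eq:main1} on bounded open sets. By Theorem \ref{thm:measure} it extends to all open sets, and by outer regularity to Borel sets.

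If $\kappa(\YY)<\infty$, we also have $\limsup_k\Lambda_{\ppi}(w_k)(U)\le\max\{\kappa(\YY),d\}|\D u|(U)$ for every $\ppi$. By bounded compression, $w_k\circ\gamma\to u\circ\gamma$ in $L^1(\gamma^{-1}(U))$ for $\ppi$-a.e.\ $\gamma$. Lower semicontinuity and Fatou's lemma give
\[
\Lambda_{\ppi}(u)(U)\le\max\{\kappa(\YY),d\}|\D u|(U).
\]
As before this extends to Borel sets. In particular $u\circ\gamma$ has finite variation for $\ppi$-a.e.\ $\gamma$, and \eqref{eq:main2} holds.
\end{proof}

\begin{rem}\label{rem:incomplete}
Theorem \ref{thm:main} also holds for incomplete $\YY$, with $d$ and $\kappa$ computed in the completion. Indeed, by Proposition \ref{prop:simple} the finitely many values of $w_k$ can be moved into $\YY$ with an arbitrarily small change of variation.
\end{rem}

\section{Sharpness}
\subsection{Optimal constants}
The following trace argument is a normed version of a known Euclidean obstruction; see \cite{Amb} and \cite{BI}, where the relaxed variation is identified with the Schatten variation.

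\begin{lem}\label{lem:trace}
Let $Q$ be a closed non-degenerate box in an $n$-dimensional normed space $\YY$, with the induced distance and normalized Lebesgue measure. The inclusion $u\colon Q\to\YY$ satisfies $|\D u|(Q)\le1$ and $V_u(Q)\ge n$.
\end{lem}
\begin{proof}
The first bound holds because $u$ is $1$-Lipschitz. Let $w\colon Q\to\YY$ have finite range and finite variation. In the interior of $Q$, its distributional derivatives satisfy $|\partial_v(\xi\circ w)|\le|\D w|$ whenever $\|v\|\le1$ and $\|\xi\|_*\le1$. So the derivative of $w$ is $A\,|\D w|$, with $A$ of operator norm at most $1$. The derivative of a finitely valued BV-map consists only of its jump part \cite{AFP}, so $A$ has rank at most one. Hence $|\operatorname{tr}A|\le1$ and $|\operatorname{div}w|\le|\D w|$. Since $\operatorname{div}u=n$, lower semicontinuity concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
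\textbf{Stars.} Given pairs $(a_i,b_i)_{i\le n}$, let $\XX$ consist of $2n$ unit segments glued at a common endpoint $o$, with the length measure. Let $u$ take the values $a_1,b_1,\dots,a_n,b_n$ on these legs. Each leg has perimeter at most $\delta_o$, so $|\D u|\le\omega\big(\sum_i(\delta_{a_i}+\delta_{b_i})\big)\delta_o$ by Proposition \ref{prop:simple}.

Choose $i$ uniformly, start at a uniform point of the leg of $a_i$, and move at unit speed through $o$ into the leg of $b_i$. This plan has $\Comp=1/n$ and $\Lip=1$. Therefore $|\D u|_w(\{o\})\ge\sum_i\rho(a_i,b_i)$, which proves $C_w(\YY)\ge\kappa(\YY)$.

\step{Normed spaces.}
The equality $C^*(\YY)=n$ follows from \eqref{eq:main1} and Lemma \ref{lem:trace}. Recall that $\pi_1(\YY)$ is the least constant such that, for all $v_1,\dots,v_N\in\YY$,
\[
\sum_l\|v_l\|\le\pi_1(\YY)\,S,\qquad S:=\sup_{\|\xi\|_*\le1}\sum_l|\xi(v_l)|.
\]
By Pietsch's theorem \cite{DJT}, there is a probability measure $\lambda$ on the dual unit ball with $\|v\|\le\pi_1(\YY)\int|\xi(v)|\dd\lambda(\xi)$ for all $v$. Thus $|\D(u\circ\gamma)|\le\pi_1(\YY)\int|\D(\xi\circ u\circ\gamma)|\dd\lambda(\xi)$, and (B5) gives $C_w(\YY)\le\pi_1(\YY)$.

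For the converse, fix $v_1,\dots,v_N$. Let $\nu$ be the Cantor measure on the Cantor set $K\subseteq[0,1]$, and let $c$ be its distribution function. On the Euclidean cube $\XX:=[-1,2]^N$ set
\[
\mm:=\sum_l\mm_l,\qquad\mm_l:=\nu^{\otimes(l-1)}\otimes\mathcal L^1\otimes\nu^{\otimes(N-l)},\qquad u(x):=\sum_lc(x_l)v_l.
\]
Take smooth non-decreasing $c_k\to c$ uniformly, each locally constant near $K$, and put $u_k(x):=\sum_lc_k(x_l)v_l$. Near $\mm_l$-a.e.\ point, $u_k$ depends only on $x_l$. So for $\varphi\in C^1\cap\LIP_1(\YY)$,
\[
\lip(\varphi\circ u_k)\,\mm=\sum_l|\mathrm d\varphi_{u_k}(v_l)|\,\dot c_k(x_l)\,\mm_l\ \rightharpoonup\ \sum_l|\mathrm d\varphi_u(v_l)|\,\nu^{\otimes N}\le S\,\nu^{\otimes N}.
\]
By lower semicontinuity and mollification of $\varphi$, we get $|\D u|\le S\nu^{\otimes N}$.

Now choose $l$ uniformly, draw the other coordinates independently from $\nu$, and let $x_l=t_0+t$ with $t_0$ uniform in $(-1,1)$. This plan has $\Comp\le1/(2N)$ and $\Lip=1$. The expected variation of $u$ along it is $\sum_l\|v_l\|/(2N)$. Hence $|\D u|_w(\XX)\ge\sum_l\|v_l\|$, and $C_w(\YY)\ge\pi_1(\YY)$.
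\end{proof}

\subsection{Failure of the equivalences}
We recall some facts on Muckenhoupt weights in $\RR^2$ from \cite[Chapter 7]{Duo}, writing $\mathcal M$ for the centred maximal operator. A weight $W$ is in $A_1$ if its average on each ball is at most a fixed constant times its essential infimum there. This condition, with a given constant, is preserved by positive multiples, minima and locally integrable sums. The weights $|x|^{-\alpha}$ with $0\le\alpha<2$ are in $A_1$. So is $(\mathcal Mg)^{1/2}$ for $0\ne g\in L^1$, by the Coifman--Rochberg theorem. If $W,V\in A_1$ and $p>1$, then $WV^{1-p}\in A_p$. Finally, an $A_p$ weight defines a doubling measure supporting a $(1,p)$-Poincar\'e inequality \cite[Chapter 15]{HKM}.

\begin{proof}[Proof of Theorem \ref{thm:counter} {\rm i)}]
We reproduce a sequence of stars in the plane. For $k\ge1$ choose pairs $(a_i^k,b_i^k)_{i\le n_k}$ with
\[
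\sum_i\rho(a_i^k,b_i^k)\ge2^k\omega_k>0,\qquad\omega_k:=\omega\Big(\sum_i(\delta_{a_i^k}+\delta_{b_i^k})\Big).
\]
Put $\lambda_k:=2^{-k}n_k/\omega_k$ and $x_k:=(10k,0)$.

\step{Step 1: the weight.}
The function
\[
W_1(x):=1+\sum_k\min\big\{\lambda_k|x-x_k|^{-1},\ 2^{-k}|x-x_k|^{-3/2}\big\}
\]
is in $A_1$. Choose a disc $D_k$ centred at $x_k$, of radius $2\ell_k\le1$, so small that
\[
\lambda_k\le|x-x_k|W_1(x)\le2\lambda_k\ \text{ on }D_k,\qquad\max_i\big(\rho(a_i^k,\bar y)+\rho(b_i^k,\bar y)\big)\int_{D_k}W_1\le2^{-k}.
\]
Let $L_k$ be a union of $n_k$ lines through $x_k$ dividing $D_k$ into $2n_k$ equal sectors. Let $T_k$ be the part of $\frac12D_k$ lying in the middle halves, by angle, of these sectors. Set
\[
g_k(x):=\chi_{2D_k}(x)\Big(\frac{|x-x_k|^{1/2}}{\dist(x,L_k)^{1/2}}+\frac1{\dist(x,\partial D_k)^{1/2}}\Big).
\]
This function is integrable, and $\mathcal Mg_k$ is bounded outside $3D_k$. It is also bounded on $T_k$. Indeed, the second summand is bounded near $\overline{T_k}$. The first is locally integrable, $0$-homogeneous about $x_k$, and bounded on a slightly wider cone than that of $T_k$. So there are $\eps_k>0$ such that $g:=\sum_k\eps_kg_k$ is integrable and $\mathcal Mg\le1$ on $\bigcup_kT_k$.

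Define $W_2:=\log(e+\mathcal Mg)$, $W:=W_1/W_2$ and $\mm:=W\mathcal L^2$. For $q>0$, the increasing function $\Phi(t):=\log^q(e+t^2)$ satisfies $\Phi(t)\le C_q(1+t/t_0)\Phi(t_0)$ for all $t,t_0>0$. Take $t=(\mathcal Mg)^{1/2}$, let $t_0$ be its essential infimum on a ball, and average over the ball. This shows $W_2^q\in A_1$. With $q=1/(p-1)$ we get $W\in A_p$ for every $p>1$.

\step{Step 2: a map in $\BV^*$.}
Let $E$ be a sector of $D_k$ and let $r>0$. Since $\mathcal Mg\ge\eps_kg_k$ a.e., the weight $W$ tends to zero essentially uniformly as one approaches $\partial E$ outside $B_r(x_k)$. The approximations $1\wedge\dist(\cdot,E^c)/t$ then show that $\per(E)$ vanishes off $x_k$. In the same way $\per(D_k)=0$. Multiply $\chi_E$ by $1\wedge(|x-x_k|/r-1)^+$, use (B4) on $\RR^2\setminus\{x_k\}$, and let $r\downarrow0$. This gives
\[
\per(E)\le\frac{2\pi\lambda_k}{n_k}\,\delta_{x_k}.
\]
Let $u$ equal $a_i^k$ and $b_i^k$ on the $i$-th pair of opposite sectors of $D_k$, and $\bar y$ outside the discs. Let $u_N$ be defined in the same way from the first $N$ discs only. Then $u_N$ has finite range and $u_N\to u$ in $L^1$. By Proposition \ref{prop:simple},
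\[
|\D u_N|(\RR^2)\le\sum_k\frac{2\pi\lambda_k\omega_k}{n_k}=2\pi.
\]
So $u\in\BV^*(\XX,\YY)$.

\step{Step 3: it is not in $\BV_w$.}
Consider the curves $\gamma_t:=x_k+(t-t_0)\ell_ke$. Here $t_0$ is uniform in $(0,1)$ and, independently, $e$ is a uniform direction in the middle halves of the sectors assigned to $b_1^k,\dots,b_{n_k}^k$. These directions have total angle $\pi/2$, and no two of them are opposite. So the law of $\gamma_t$ has Lebesgue density at most $2\chi_{T_k}/(\pi\ell_k|x-x_k|)$. On $T_k$ we have $W\ge\lambda_k/(2|x-x_k|)$. Hence this is a test plan with $\Comp\cdot\Lip\le4/(\pi\lambda_k)$.

Every measure $\mu$ satisfying \eqref{eq:weak} therefore has
\[
\mu(\{x_k\})\ge\frac{\pi\lambda_k}{4n_k}\sum_i\rho(a_i^k,b_i^k)\ge\frac\pi4\qquad\text{for all }k,
\]
and cannot be finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter} {\rm ii)}]
Let $\XX:=\prod_{k\ge1}[0,1/k]\subseteq\ell_2$, with the product $\mm$ of the normalized Lebesgue measures.

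\step{Step 1: the Poincar\'e inequality.}
Let $B$ be a ball of radius $r$ and let $f$ be Lipschitz. Fixing all coordinates after the $n$-th cuts $B$ into convex slices of diameter at most $2r$. Let $c_n$ be the mean of $f$ on each slice. The $L^1$-Poincar\'e constant of a convex Euclidean domain is at most half its diameter \cite{AD}, so
\[
\int_B|f-c_n|\dd\mm\le r\int_B\lip f\dd\mm.
\]
By reverse martingale convergence and Kolmogorov's zero--one law, $c_n$ tends a.e.\ to the mean of $f$ on $B$. Fatou's lemma gives the $(1,1)$-Poincar\'e inequality.

\step{Step 2: the map.}
Take disjoint sets $J_n$ of $16^n$ indices. By Dvoretzky's theorem there are linear maps $T_n\colon\ell_2(J_n)\to\YY$ with $\frac12|x|\le\|T_nx\|\le|x|$. The map
\[
u(x):=\sum_{n\ge1}2^{-n}T_n(x|_{J_n})
\]
is $1$-Lipschitz, so it belongs to $\BV_w(\XX,\YY)$. By the Kadec--Snobar theorem \cite{DJT}, an $N$-dimensional subspace is the range of a projection of norm at most $\sqrt N$. Hence $2^{-n}T_n$ has a linear left inverse $S_n\colon\YY\to\ell_2(J_n)$ with $\|S_n\|\le2\cdot8^n$.

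Write $\XX=Q\times Z$, where $Q$ is the box of the coordinates in $J_n$, and let $\mm_Z$ be the marginal of $\mm$ on $Z$. For a real function $f$, the definition of the variation and Fatou's lemma give $|\D f(\cdot,\zeta)|\otimes\mm_Z(\mathrm d\zeta)\le|\D f|$. Let $w\colon\XX\to\YY$ have finite range and finite variation. Apply this inequality to $f=\varphi\circ S_n\circ w$ and take the supremum over a countable, pointwise dense set of $1$-Lipschitz $\varphi$. Countable suprema commute with disintegration, so
\[
\int_Z|\D(S_nw(\cdot,\zeta))|(Q)\dd\mm_Z(\zeta)\le\|S_n\|\,|\D w|(\XX).
\]
Let $w_k\to u$ be locally simple maps of finite variation; they have finite range since $\XX$ is compact. Along a subsequence, for a.e.\ $\zeta$, the maps $S_nw_k(\cdot,\zeta)$ converge in $L^1(Q)$ to the identity plus a constant. Lemma \ref{lem:trace} and Fatou's lemma yield $V_u(\XX)\ge16^n/\|S_n\|\ge2^{n-1}$ for every $n$. So $u\notin\BV^*(\XX,\YY)$.
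\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:targets}]
The first claim follows from Theorem \ref{thm:main} and Theorem \ref{thm:counter} i). For targets of finite Nagata dimension, $\kappa(\YY)<\infty$ by Lemma \ref{lem:kappa}, and the proof of Theorem \ref{thm:main} applies with the number $s$ of Remark \ref{rem:nagata} in place of $d$. This covers finite-dimensional normed spaces. Infinite-dimensional ones are excluded by Theorem \ref{thm:counter}.
\end{proof}

\end{document}
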